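\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\title{\bf Optimal Theory of Nonnegative Solutions\\ for Nonlocal Isaacs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a Widder theory for the fully nonlinear equation $\partial_tu=\I u$ in $\RN$, where $\I$ is a translation invariant, uniformly elliptic Isaacs operator of any order $2s\in(0,2)$. We assume neither convexity of the operator nor regularity of its kernels. Weak limits in the sense of measures do not classify the solutions of such equations. We define a nonlinear initial trace, and prove that every nonnegative solution has one, that the trace determines the solution, and that every datum in the natural class is attained. We also show that there is a unique fundamental solution, whose exponent is in general anomalous. It governs the large time behaviour of all nonnegative solutions and determines the Fujita exponent.
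\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with initial traces, uniqueness, existence and asymptotic behaviour for the nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu=\I u,\qquad \I u=\inf_i\sup_jL_{K_{ij}}u,
\end{equation}
in the whole space $\RN$, $N\ge1$. Here
\[
L_Kf(x)=\mathrm{P.V.}\int_{\RN}\big(f(x+y)-f(x)\big)K(y)\,dy,
\]
and $(K_{ij})$ is an arbitrary family of measurable kernels in the class of Caffarelli and Silvestre \cite{CS1}:
\begin{equation}\label{K}
K(y)=K(-y),\qquad \frac{\lambda}{|y|^{N+2s}}\le K(y)\le\frac{\Lambda}{|y|^{N+2s}},\qquad 0<s<1,\quad 0<\lambda\le\Lambda.
\end{equation}
Such equations describe two-player games driven by jump processes. They include the fractional heat equation and the flows of the Pucci operators $\M^+=\sup_KL_K$ and $\M^-=\inf_KL_K$, where $K$ runs over the whole class \eqref{K}.

The problem is to describe \emph{all} nonnegative solutions by their behaviour at $t=0$. Widder \cite{W} solved it for the heat equation: solutions correspond to measures with a suitable growth, and the measure is the weak limit of $u(t)$ as $t\to0$. The same programme was carried out for the porous medium equation in \cite{AC,BCP,DK}. For the fractional heat equation, uniqueness is due to Barrios, Peral, Soria and Valdinoci \cite{BPSV}, and the correspondence with measures to Bonforte, Sire and V\'azquez \cite{BSV}. Liao and Weidner \cite{LW2} treated linear nonlocal operators in divergence form with measurable kernels.

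All these equations conserve mass and can be integrated against test functions. Equation \eqref{eq} has neither property, and the classical statement is false for it. We shall see that, when $\lambda<\Lambda$, the equation $\partial_tu=\M^+u$ has a positive solution with $\|u(t)\|_{L^1}\to0$ as $t\to0$, while $\partial_tu=\M^-u$ has one with $\|u(t)\|_{L^1(B_1)}\to\infty$. So a weak limit need not exist, and when it exists it need not determine the solution.

We show that the theory is recovered if the integral is replaced by a pairing adapted to the equation. Let $S_t$ be the nonlinear semigroup of \eqref{eq}, and put
\begin{equation}\label{pairing}
\langle f,\varphi\rangle=S_1(\varphi f)(0),\qquad
\varphi\in\D:=\{e^{-\ell}:\ \ell\ge0\ \text{Lipschitz on }\RN\}.
\end{equation}
The \emph{initial trace} of a solution $u$ is the functional
\begin{equation}\label{trace}
\T_u(\varphi)=\lim_{t\to0^+}\langle u(t),\varphi\rangle,\qquad\varphi\in\D.
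\end{equation}
The class of data, which we call $\X$, consists of the functionals $\T:\D\to[0,\infty)$ that are pointwise limits of sequences $\langle f_n,\cdot\rangle$, with $0\le f_n\in C_c(\RN)$, and that do not charge infinity:
\begin{equation}\label{tight}
\lim_{k\to\infty}\T(e^{-|x|/k})=\T(1).
\end{equation}
Our main result is that $u\mapsto\T_u$ is an order isomorphism from the set of all nonnegative solutions onto $\X$.

For the fractional heat equation, with kernel $P_t$, we have $\langle f,\varphi\rangle=\int\varphi fP_1\,dx$. By Prokhorov's theorem, $\X$ then consists of the maps $\varphi\mapsto\int\varphi P_1\,d\mu$ with $\mu\ge0$ and $\int(1+|x|)^{-N-2s}d\mu<\infty$. This is the class of \cite{BSV}. In the nonlinear case the trace is not additive, and in general not even subadditive, so a solution cannot be rebuilt from it by a partition of unity. This is the main difficulty in the proof of uniqueness.

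The second subject of the paper is the behaviour for large times. For second order equations, self-similar solutions with anomalous exponents were studied by Kamin, Peletier and V\'azquez \cite{KPV} and by Armstrong and Trokhimtchouk \cite{AT}, who proved that they attract solutions with rapidly decaying data of one sign. Meneses and Quaas \cite{MQ} found the corresponding Fujita exponent. The closest precedent in the nonlocal case is the work of D\'avila, Quaas and Topp \cite{DQT}. They solve the eigenvalue problem for the self-similar profile when $s>1/2$. They also obtain the decay and uniqueness of the profile, and bounds for the exponent, when $N\ge2$ and the operator is concave, or convex with a restriction on the ellipticity constants.

We treat all $s$, all $N$ and all Isaacs operators, and we prove uniqueness of the fundamental solution without assuming self-similarity. We then prove convergence to it, with no decay assumption on the data. To our knowledge no convergence theorem has been published for nonlinear equations of the form \eqref{eq}.

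\medskip\noindent{\sc Organization.}
Sections \ref{s.pre} to \ref{s.cont} contain the definitions, the a priori estimates and the theory for continuous data. The classification is then made of three theorems.
\begin{itemize}
\item Initial traces, Theorem \ref{t.trace}. For every nonnegative solution the limit \eqref{trace} exists and belongs to $\X$.
\item Uniqueness, Theorem \ref{t.uniq}. We have $u\le v$ if and only if $\T_u\le\T_v$.
\item Existence, Theorem \ref{t.exist}. Every element of $\X$ is the trace of a global solution. A sequence of solutions converges to $u$ if and only if its traces converge to $\T_u$.
\end{itemize}
Section \ref{s.asym} treats the fundamental solution, the asymptotic behaviour and the Fujita exponent. Some comments and an Appendix close the paper.

\medskip\noindent{\sc Notations.}
A constant is \emph{universal} if it depends only on $N,s,\lambda,\Lambda$. The letters $c,C$ denote positive universal constants, and a subscript such as $C_\delta$ shows any further dependence. We write $f\asymp g$ if $cg\le f\le Cg$. We put $u(t)=u(t,\cdot)$ and $w^+=\max\{w,0\}$. Convolutions act in the space variable.

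\section{Preliminaries and notion of solution}\label{s.pre}

\noindent\textsc{The weights.} For $h>0$ we set
\[
\Phi(x)=(1+|x|^2)^{-\frac{N+2s}2},\qquad
\Phi_h(x)=\Phi(x/h^{1/2s}),\qquad
J_h(x)=(h^{1/s}+|x|^2)^{-\frac{N+2s}2}.
\]
Thus $J_h=h^{-1-N/2s}\Phi_h$. The space $L^1_\Phi$ has the norm $\|f\|_\Phi=\int|f|\Phi\,dx$. The following properties are checked in the Appendix:
\begin{gather}
|\M^\pm\Phi|\le C\Phi,\label{w1}\\
J_h(x)\ge c\,\Phi_h(x-y)J_h(y),\label{w2}\\
J_h*J_t\asymp t^{-1}J_h\qquad\text{for }0<t\le h.\label{w3}
\end{gather}
The use of a weight satisfying \eqref{w1} to control nonnegative solutions in $L^1_\Phi$ is taken from \cite{BV,BSV}. There it serves as a test function. Here it will serve as a barrier.

\begin{defn}
Let $I$ be an open interval and let $f$ be continuous. A function $u\in C(I\times\RN)\cap C(I;L^1_\Phi)$ satisfies $\partial_tu\le\I u+f$ if the following holds. Whenever $\psi\in C^{1,2}$ touches $u$ from above at $(t,x)$ in $(t-\rho,t]\times B_\rho(x)$, then
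\[
\partial_t\psi(t,x)\le\I\tilde\psi(x)+f(t,x),
\]
where $\tilde\psi=\psi(t)$ in $B_\rho(x)$ and $\tilde\psi=u(t)$ outside. The opposite inequality is defined by touching from below. A solution of \eqref{eq} satisfies both inequalities with $f=0$.
\end{defn}

This is the usual notion of viscosity solution, in which $L^1_\Phi$ is the space needed to evaluate the operator. Nothing is assumed at the endpoints of $I$. We say that solutions \emph{converge} if they converge locally uniformly, and also in $L^1_\Phi$ uniformly on compact time intervals.

We use four standard facts, for which we refer to \cite{BI,CD1,CD2}. The proof of the first one is recalled in the Appendix.
\begin{itemize}
\item[(V1)] If $\partial_tu\le\I u+f$ and $\partial_tv\ge\I v+g$, then $w=u-v$ satisfies $\partial_tw\le\M^+w+f-g$.
\item[(V2)] The limit of a convergent sequence of solutions is a solution.
\item[(V3)] For $f\in C_c(\RN)$, Perron's method gives a bounded solution in $(0,\infty)$ that takes the datum $f$ continuously.
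\item[(V4)] If $\M^-w\le\partial_tw\le\M^+w$ in a cylinder $Q$, then in any smaller cylinder a H\"older norm of $w$ is bounded in terms of $\sup_Q|w|+\sup_t\|w(t)\|_\Phi$.
\end{itemize}

We call $w$ a \emph{Pucci subsolution} if $\partial_tw\le\M^+w$, and a \emph{Pucci supersolution} if $\partial_tw\ge\M^-w$. We denote by $\HH(I)$ the class of nonnegative functions that are both. By (V1), it contains the nonnegative solutions of \eqref{eq} and the differences of ordered solutions.

Nonnegative multiples of solutions are solutions. The change of variables $u(ht,x_0+h^{1/2s}x)$ turns \eqref{eq} into another equation of the same class, with the same $\lambda$ and $\Lambda$. We call this \emph{rescaling}.

\section{Weighted estimates and a global Harnack inequality}\label{s.est}

For a function $w$ defined in $(0,T)\times\RN$ we write
\[
\overline w(t)=\int_0^tw^+(\tau)\,d\tau.
\]
The first two lemmas are versions of known local estimates; see \cite{Si,CS2,CD2}, and \cite{KW} for the divergence form. We prove them in the form that we need.

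\begin{lem}[Lower bound]\label{l.low}
If $w\ge0$ is a Pucci supersolution in $(0,T)$, then $w(t)\ge c\,J_t*\overline w(t)$ for $0<t<T$. In particular, $\|w(t)\|_\Phi$ is integrable near $t=0$.
\end{lem}

\begin{proof}
By rescaling it is enough to consider the point $(1,0)$. Let $m(t)=\|w(t)\|_\Phi$, and fix $\tau\in(0,1)$ and $\eps>0$. Put $\psi=a(t)\Phi(x)-\eps$, where
\[
a'=\lambda m-C_0a,\qquad a(\tau)=0.
\]
We claim that $w>\psi$ in $[\tau,1]\times\RN$ for a suitable universal $C_0$. If not, there is a first contact point $(t,x)$, because $\psi<0$ at time $\tau$ and for large $|x|$. Letting $\rho\to0$ in the definition, we get
\[
a'\Phi(x)\ge a\,\M^-\Phi(x)+\lambda\int\frac{(w-\psi)(t,y)}{|x-y|^{N+2s}}\,dy.
\]
Since $|x-y|^2\le(1+|x|^2)(1+|y|^2)$, we have $|x-y|^{-N-2s}\ge\Phi(x)\Phi(y)$. Together with \eqref{w1}, this gives
\[
a'>\lambda m-\big(C+\lambda\|\Phi\|_{L^2}^2\big)a.
\]
This is a contradiction if $C_0=C+\lambda\|\Phi\|^2_{L^2}$. Hence $w(1,0)\ge\lambda e^{-C_0}\int_\tau^1m-\eps$. Now let $\eps,\tau\to0$.
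\end{proof}

\begin{lem}[Upper bounds]\label{l.up}
Let $w$ be a Pucci subsolution in $(0,T)$, and let $0<t<T$.

{\rm(i)} We have $w(t)\le C\,J_t*\overline w(t)$.

{\rm(ii)} Suppose that $w$ takes continuous nonpositive initial values on the closed ball of centre $x$ and radius $h^{1/2s}$. Then $w(t,x)\le C\,(J_h*\overline w(t))(x)$.
\end{lem}

\begin{proof}
We rescale so that $x=0$, with $t=1$ in (i) and $h=1$ in (ii). We may assume that $m(t)=\|w^+(t)\|_\Phi$ is integrable near $0$.

\step{1}{The barrier} In $B_1$ let $d(x)=1-|x|^2$ and $\psi=a(t)d(x)^{-N-2s}$, with $a>0$. Suppose that $\psi$ touches $w$ from above for the first time at $(t,x)$. Write $d=d(x)$ and $b=\psi(t,x)$. In $B_{d/4}(x)$ we have $\psi\asymp b$ and $|D^2\psi|\le Cbd^{-2}$.

We split the operator at $|y|=d/4$, and in the inner part we write $w=\psi-(\psi-w)$. For every $0<\kappa\le1/4$ this gives
\[
a'd^{-N-2s}\le Cbd^{-2s}+Cd^{-N-2s}m-\lambda(\kappa d)^{-N-2s}\int_{B_{\kappa d}(x)}(\psi-w)(t,y)\,dy.
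\]
The last integral is at least $cb(\kappa d)^N-Cm$. Therefore
\[
a'\le(C-c\kappa^{-2s})\,a\,d^{-2s}+C\kappa^{-N-2s}m.
\]
Since $d\le1$, there are universal $\kappa_0,c_1,C_1$ such that, at the contact time,
\begin{equation}\label{ode}
a'\le-c_1\kappa^{-2s}a+C_1\kappa^{-N-2s}m\qquad\text{for all }0<\kappa\le\kappa_0.
\end{equation}

\step{2}{Choice of $a$} For (ii), take $a=\eps+C_1\kappa_0^{-N-2s}\int_0^tm$. Then $w<\psi$ for small times, and \eqref{ode} fails at every time for $\kappa=\kappa_0$. So there is no contact, and $w(t,0)\le a(t)$. Let $\eps\to0$.

For (i), we may assume that $w$ is continuous up to $t=0$, by considering $w(\tau+\cdot)$ and letting $\tau\to0$. Put $k=1+N/2s$, and fix $0<\beta\le\kappa_0^{2s}$ with $c_1/\beta>k$. The function
\[
a(t)=t^{-k}\Big(\eps+C_1\beta^{-k}\int_0^tm\Big)
\]
tends to infinity as $t\to0$, and it solves $a'=-ka/t+C_1(\beta t)^{-k}m$. For $t\le1$ it therefore violates \eqref{ode} with $\kappa=(\beta t)^{1/2s}$. Hence $w(1,0)\le a(1)$, and we let $\eps\to0$.
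\end{proof}

The next lemma says that an error of the form $J_h*\nu$ grows by at most a universal factor during a time $h$.

\begin{lem}[Comparison with errors]\label{l.comp}
Let $w$ be a Pucci subsolution in $(\tau,T)$, continuous up to $t=\tau$, with $\|w^+(t)\|_\Phi$ integrable near $\tau$. Let $E=J_h*\nu$ be finite, where $\nu$ is a nonnegative measure. If $w(\tau)\le E$, then
\[
w(t)\le Ce^{C(t-\tau)/h}E\qquad\text{for }\tau<t<T.
\]
In particular, $w(\tau)\le0$ implies $w\le0$.
\end{lem}

\begin{proof}
Take $\tau=0$. By \eqref{w2}, $E(y)\le CE(x)$ when $|x-y|\le h^{1/2s}$. For each $x$ we apply Lemma \ref{l.up}(ii) to $w$ minus the constant $CE(x)$, and find
\[
w^+(t)\le CG(t),\qquad G(t):=E+J_h*\overline w(t).
\]
We convolve with $J_h$ and use \eqref{w3}. This gives $\partial_tG=J_h*w^+(t)\le Ch^{-1}G$. Since $G(0)=E$, the result follows.
\end{proof}

By Lemma \ref{l.low}, the integrability assumption always holds for the difference of two nonnegative solutions. So the comparison principle holds for nonnegative solutions with no growth condition. Note also that the nonnegative constants and the multiples of $\Phi_h$ are of the form $J_h*\nu$.

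\begin{thm}[Global Harnack inequality]\label{t.har}
There is a universal $\theta>0$ such that, for $w\in\HH(0,T)$ and $0<t\le h<T$,
\begin{gather}
w(t)\asymp J_t*\overline w(t)\asymp t\,J_t*w(t),\label{Ha}\\
J_h*\overline w(t)\le C(t/h)^\theta\,w(h),\label{Hb}\\
c\,(t/h)^C\,w(h)\le w(t)\le C(h/t)^C\,w(h),\label{Hc}\\
w(t,x)\ge c\,\Phi_t(x-y)\,w(t,y)\qquad\text{for all }x,y\in\RN.\label{Hd}
\end{gather}
\end{thm}

\begin{proof}
Lemmas \ref{l.low} and \ref{l.up}(i) give $w(t)\asymp J_t*\overline w(t)$. With \eqref{w2}, this implies \eqref{Hd}. Convolving with $J_h$ and using \eqref{w3}, we get
\[
J_h*w(t)\asymp t^{-1}J_h*\overline w(t).
\]
For $h=t$ this completes \eqref{Ha}. It also says that $g(t)=(J_h*\overline w(t))(x)$ satisfies $\theta g\le tg'\le Cg$ on $(0,h]$, for a universal $\theta>0$. Hence
\[
(t/h)^Cg(h)\le g(t)\le(t/h)^\theta g(h),\qquad g(h)\asymp w(h,x).
\]
This proves \eqref{Hb}. It proves \eqref{Hc} as well, because $J_h\le J_t\le(h/t)^{1+N/2s}J_h$.
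\end{proof}

Thus a function in $\HH$ is either positive or identically zero. Its value at one point controls it locally uniformly and in $L^1_\Phi$, on every compact time interval. In particular, $\|w(1)\|_\Phi\asymp w(1,0)$. For linear equations in divergence form, Harnack inequalities without waiting time were proved in \cite{LW1}.

\section{Existence and uniqueness for continuous data}\label{s.cont}

Fix continuous cutoffs $0\le\chi_n\uparrow1$, equal to $1$ in $B_n$ and supported in $B_{2n}$. Given a continuous $f\ge0$, let $u_n$ be the solution with datum $\chi_nf$. The sequence $u_n$ is nonnegative and nondecreasing, and we define $S_tf=\lim_nu_n(t)$.

\begin{thm}\label{t.cont}
Exactly one of the following holds.

{\rm(i)} $S_tf\equiv\infty$ for all $t>0$. No nonnegative solution, in any strip, has a continuous datum $\ge f$.

{\rm(ii)} $S_tf$ is a solution in $(0,\infty)$ that takes the datum $f$ continuously. In every strip it is the only nonnegative solution that does so.
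\end{thm}

\begin{proof}
A nonnegative solution with datum $\ge f$ lies above all the $u_n$. So if $S_tf$ is infinite at every point with $t>0$, we are in case (i).

Otherwise $u_n$ converges at one such point. We apply Theorem \ref{t.har} to $u_m-u_n$, $m\ge n$, and see that $u_n$ converges to a solution $u$. Lemma \ref{l.up}(ii) and \eqref{Hb}, applied to $u_m$, give in the limit
\[
u_n(t,x)\le u(t,x)\le\sup_{|y-x|\le h^{1/2s}}f(y)+C(t/h)^\theta u(h,x)\qquad(t\le h).
\]
So $u$ takes the datum $f$ continuously. Uniqueness follows from the comparison principle.
\end{proof}

In case (ii) we call $f$ \emph{admissible}. If $u$ is a nonnegative solution in $(0,T)$ and $0<\tau<T$, then every continuous $f$ with $0\le f\le u(\tau)$ is admissible. Taking $f=u(\tau)$, we see that $u$ extends uniquely to all positive times. From now on, $\W$ denotes the set of nonnegative solutions in $(0,\infty)$.

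\begin{lem}[Continuous dependence]\label{l.dep}
Let $u,v\in\W$, $0<t\le1$, $R>1$ and $\eps\ge0$. Let $f,g$ be admissible, with $|f-g|\le\eps+(u+v)(t)\mathbf 1_{\{|x|\ge R\}}$. Then, for $0<\tau\le1$,
\[
|S_\tau f(0)-S_\tau g(0)|\le C_t\Big(\eps+\int_{|x|\ge R-1}(u+v)(t)\,\Phi\,dx\Big).
\]
\end{lem}

\begin{proof}
By \eqref{Hd}, $u(t,x)$ is at most $C$ times the average of $u(t)$ over $B_{t^{1/2s}}(x)$, and the same holds for $v$. Hence
\[
|f-g|\le\eps+Ct\,J_t*\big((u+v)(t)\mathbf 1_{\{|x|\ge R-1\}}\big).
\]
Now apply Lemma \ref{l.comp} with $h=t$.
\end{proof}

\section{Initial traces}\label{s.trace}

We first show that the initial state of a solution can be multiplied by a test function, even though that state need not be a distribution.

\begin{thm}[Existence of the initial trace]\label{t.trace}
Let $u\in\W$ and $\varphi\in\D$. As $\tau\to0$, the solutions
\[
u^\tau(t)=S_{t-\tau}\big(\varphi\,u(\tau)\big),\qquad t\ge\tau,
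\]
converge to a solution $u_\varphi\in\W$ with $u_\varphi\le u$. The limit \eqref{trace} exists and equals $u_\varphi(1,0)$, and $\T_u\in\X$. If $u$ has a continuous datum $f$, then $\T_u=\langle f,\cdot\rangle$.
\end{thm}

\begin{proof}
There are four steps.

\step{1}{Commutator estimates} By comparison, $0\le u^\tau\le u$. Let $L$ be a Lipschitz constant for $\log\varphi$. Fix $h>0$ and put $\omega=\exp(Lh^{1/2s})$. On the ball of centre $x$ and radius $h^{1/2s}$ we have $\omega^{-1}\varphi(x)\le\varphi\le\omega\varphi(x)$.

With $x$ frozen, the functions $u^\tau-\omega\varphi(x)u$ and $\varphi(x)u-\omega u^\tau$ are Pucci subsolutions, and at time $\tau$ they are nonpositive on that ball. Lemma \ref{l.up}(ii) gives, for $t\ge\tau$,
\begin{equation}\label{comm0}
u^\tau(t)\le\omega\varphi u(t)+C\,J_h*\!\int_\tau^tu^\tau,\qquad
\varphi u(t)\le\omega u^\tau(t)+C\varphi\,\big(J_h*\overline u(t)\big).
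\end{equation}

\step{2}{Convergence} Both error terms in \eqref{comm0} are at most $CJ_h*\overline u(t)$, and $\varphi u(t)=u^t(t)$. We apply Lemma \ref{l.comp}, starting at time $t$, to $u^\tau-\omega u^t$ and to $u^t-\omega u^\tau$. Using \eqref{Hb} and \eqref{Hc}, we get
\begin{equation}\label{cauchy}
|u^\tau(t')-u^t(t')|\le\Big(\omega-1+Ce^{Ct'/h}(t/h)^\theta\Big)u(t'),\qquad\tau\le t\le h\le t'.
\end{equation}
Choose first $h$ and then $t$ small. The factor in brackets becomes arbitrarily small, uniformly for $t'$ in a compact subset of $(0,\infty)$. So $u^\tau$ converges to some $u_\varphi\in\W$, and
\[
\langle u(\tau),\varphi\rangle=u^\tau(1+\tau,0)\to u_\varphi(1,0).
\]

We record two consequences. By dominated convergence, \eqref{comm0} becomes
\begin{equation}\label{comm}
u_\varphi(t)\le\omega\varphi u(t)+C\,J_h*\overline{u_\varphi}(t),\qquad
\varphi u(t)\le\omega u_\varphi(t)+C\varphi\,\big(J_h*\overline u(t)\big).
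\end{equation}
Also, by \eqref{cauchy}, for every $L$ and $\delta>0$ there is a time $t\in(0,1)$ such that
\begin{equation}\label{unif}
\big|\T_u(\varphi)-S_{1-t}(\varphi u(t))(0)\big|\le\delta\,u(1,0)
\end{equation}
for all $u\in\W$ and all $\varphi\in\D$ whose logarithm is $L$-Lipschitz.

\step{3}{Continuous data} By \eqref{Hb}, the error terms in \eqref{comm} tend to zero locally uniformly as $t\to0$. Since $h$ is arbitrary, $u_\varphi$ takes the datum $\varphi f$ continuously whenever $u$ takes the datum $f$. Then $u_\varphi(t)=S_t(\varphi f)$ by Theorem \ref{t.cont}.

\step{4}{The trace belongs to $\X$} By Lemma \ref{l.dep}, for each $n$ we can choose $j$ so large that $f_n=\chi_j\,u(1/n)$ satisfies
\[
|\langle f_n,\varphi\rangle-\langle u(1/n),\varphi\rangle|\le1/n\qquad\text{for all }\varphi\in\D.
\]
Thus $\langle f_n,\cdot\rangle\to\T_u$ pointwise. Next, \eqref{unif} with $L=1$ gives, for all $j,k\ge1$,
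\[
u(1,0)\ge\T_u(e^{-|x|/k})\ge e^{-2j/k}S_{1-t}(\chi_ju(t))(0)-\delta\,u(1,0).
\]
Let $k\to\infty$, then $j\to\infty$, then $\delta\to0$. Since $\T_u(1)=u(1,0)$, we obtain \eqref{tight}.
\end{proof}

For the exponential test function we need errors that are small in relation to $\Phi$.

\begin{lem}[Localization]\label{l.loc}
Let $\varphi=e^{-|x|}$ and $u\in\W$. Then
\begin{equation}\label{loc1}
u_\varphi(1)\le C\,u(1,0)\,\Phi.
\end{equation}
Moreover, for every $\delta>0$ there is $t_\delta\in(0,1)$, depending only on $\delta,N,s,\lambda,\Lambda$, such that at time $t=t_\delta$
\begin{equation}\label{loc2}
u_\varphi(t)\le(1+\delta)\varphi u(t)+\delta\,u(1,0)\Phi,\qquad
\varphi u(t)\le(1+\delta)u_\varphi(t)+\delta\,u(1,0)\Phi.
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi\le C\Phi^2$, the estimates \eqref{Hc} and \eqref{Hd} give
\begin{equation}\label{loc3}
\varphi\,w(t)\le Ct^{-C}w(1,0)\,\Phi\qquad\text{for }w\in\HH(0,\infty),\ t\le1.
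\end{equation}
We may assume $u(1,0)=1$. The first inequality of \eqref{comm}, with $h=1$, now yields
\begin{equation}\label{absorb}
u_\varphi(t)\le Ct^{-C}\Phi+C\,J_1*\overline{u_\varphi}(t).
\end{equation}
We carry this bound to time $1$ by Lemma \ref{l.comp}, and use \eqref{Hb}. The result is
\[
u_\varphi(1)\le Ct^{-C}\Phi+Ct^\theta u_\varphi(1).
\]
For a small universal $t$ the last term is absorbed, and \eqref{loc1} follows.

By \eqref{Hb}, \eqref{Hc}, \eqref{loc1} and \eqref{loc3}, both error terms in \eqref{comm} are at most $C(t/h)^\theta h^{-C}\Phi$ when $t\le h\le1$. Choose $h$ so that $\omega\le1+\delta$, and then choose $t$ small.
\end{proof}

\section{Uniqueness for optimal data}\label{s.uniq}

We shall need only the test functions
\[
\varphi_{x,h}(y)=\exp\big(-|y-x|/h^{1/2s}\big),\qquad x\in\RN,\quad 0<h\le1.
\]

\begin{thm}[Comparison of traces]\label{t.uniq}
Let $u,v\in\W$. If $\T_u(\varphi_{x,h})\le\T_v(\varphi_{x,h})$ for all $x\in\RN$ and $0<h\le1$, then $u\le v$ in $(0,\infty)\times\RN$. Conversely, $u\le v$ implies $\T_u\le\T_v$. In particular, two nonnegative solutions with the same trace coincide.
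\end{thm}

The value $v(h,x)$ may be produced by mass that started far from $x$, and then the test function $\varphi_{x,h}$ does not detect it. So we first compare $u$ and $v$ at the points where this does not happen, and then show that those points control all the others.

\begin{proof}
The converse is the comparison principle. For the direct statement we may assume $u\not\equiv0$. The operation $u\mapsto u_\varphi$ commutes with rescaling, so Lemma \ref{l.loc} applies to every $\varphi_{x,h}$.

\step{1}{Good points} Fix $h\le1$. We evaluate the second inequality of \eqref{comm}, with $\varphi=\varphi_{x,h}$, at the centre $x$:
\begin{equation}\label{centre}
v(t,x)\le e\,v_\varphi(t,x)+C_2\big(J_h*\overline v(t)\big)(x).
\end{equation}
For $\eta\in(0,1)$ put $E_v=2C_2\,J_h*\overline v(\eta h)$. By Lemma \ref{l.comp} and \eqref{Hb}, we can fix a universal $\eta$ so small that every Pucci subsolution $w$ in $(0,\infty)$ satisfies
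\begin{equation}\label{half}
w(\eta h)\le E_v\quad\Longrightarrow\quad w(h)\le\tfrac12\,v(h).
\end{equation}

We call $x$ \emph{good for $v$} if $v(\eta h,x)>E_v(x)$. At such a point, \eqref{centre} gives $v_\varphi(\eta h,x)\ge v(\eta h,x)/2e$. Then \eqref{Hc} and \eqref{Hd} imply
\begin{equation}\label{good}
v_\varphi(h)\ge c\,v(h,x)\,\Phi_h(\cdot-x),\qquad\varphi=\varphi_{x,h}.
\end{equation}
In particular $\T_v(\varphi)>0$. The same definitions and estimates apply to $u$.

\step{2}{Comparison up to a constant} Let $x$ be good for $u$, and let $\varphi=\varphi_{x,h}$. By \eqref{loc1}, $v_\varphi(h)\le Cv(h,x)\Phi_h(\cdot-x)$. Combined with \eqref{good} for $u$, this shows that
\[
u(h,x)\,v_\varphi\le C\,v(h,x)\,u_\varphi
\]
at time $h$. Both sides are solutions, so the inequality also holds at the point $(1,0)$. Since $0<\T_u(\varphi)\le\T_v(\varphi)$, we conclude that $u(h,x)\le Cv(h,x)$. By \eqref{Hc}, $u(\eta h,x)\le C_3v(\eta h,x)$.

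At the remaining points we have $u(\eta h,x)\le E_u(x)$. Thus $(u-C_3v)(\eta h)\le E_u$ in all of $\RN$, and \eqref{half} gives $u(h)\le2C_3v(h)$. As $h\le1$ was arbitrary, $v$ is positive and
\[
M:=\sup_{(0,1]\times\RN}\frac uv<\infty.
\]
Suppose that $M>1$, and put $z=Mv-u\in\HH(0,\infty)$.

\step{3}{A gap at the good points} We claim that there is $\eps_0>0$, independent of $x$ and $h$, such that
\begin{equation}\label{gap}
z(h,x)\ge\eps_0\,v(h,x)\qquad\text{whenever $x$ is good for $v$}.
\end{equation}
Let $\eps=z(h,x)/v(h,x)$. We rescale $(h,x)$ to $(1,0)$, and divide both solutions by the same constant so that $v(1,0)=1$. Then $u(1,0)\le M$ and $z(1,0)=\eps$.

Let $0<\delta<1$ and $t=t_\delta$. We use \eqref{loc2} for $v$ and for $u$, and \eqref{loc3} for $z$:
\[
Mv_\varphi(t)\le(1+\delta)\varphi\,(u+z)(t)+M\delta\Phi
\le(1+\delta)^2u_\varphi(t)+(3M\delta+C_\delta\eps)\Phi.
\]
We carry this to time $1$ by Lemma \ref{l.comp}. There $\Phi\le Cv_\varphi(1)$ by \eqref{good}, so that
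\[
\beta\,v_\varphi(1)\le(1+\delta)^2u_\varphi(1),\qquad\beta:=M-CM\delta-C_\delta\eps.
\]
If $\beta>0$, this inequality persists at all later times. In the original variables it gives
\[
\beta\,\T_v(\varphi_{x,h})\le(1+\delta)^2\T_u(\varphi_{x,h})\le(1+\delta)^2\T_v(\varphi_{x,h}).
\]
So $\beta\le(1+\delta)^2$, whatever the sign of $\beta$. Now fix $\delta$, independently of $x$ and $h$, such that $M-CM\delta-(1+\delta)^2\ge(M-1)/2$. Then $C_\delta\eps\ge(M-1)/2$, which proves \eqref{gap}.

\step{4}{Conclusion} By \eqref{gap} and \eqref{Hc}, there is $\eps_1\in(0,1)$, independent of $h$, such that $z(\eta h,x)\ge\eps_1v(\eta h,x)$ at the good points for $v$. At the other points, $v(\eta h,x)\le E_v(x)$. Therefore the Pucci subsolution
\[
w=u-(M-\eps_1)v=\eps_1v-z
\]
satisfies $w(\eta h)\le\eps_1E_v$ everywhere. By \eqref{half},
\[
u(h)\le(M-\eps_1/2)\,v(h)\qquad\text{for every }h\le1.
\]
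This contradicts the definition of $M$. Hence $u\le v$ for $t\le1$, and by comparison for all $t$.
\end{proof}

\section{Existence for optimal data}\label{s.exist}

\begin{thm}[The correspondence between solutions and data]\label{t.exist}
The map $u\mapsto\T_u$ is an order isomorphism from $\W$ onto $\X$. A sequence $u_n\in\W$ converges to $u\in\W$ if and only if $\T_{u_n}(\varphi)\to\T_u(\varphi)$ for every $\varphi\in\D$.
\end{thm}

\begin{proof}
We prove continuity and compactness, and then combine them.

\step{1}{Continuity of the trace} Let $u_n\to u$ and $\varphi\in\D$. For fixed $t\in(0,1)$, we apply Lemma \ref{l.dep} with $\eps=\sup_{B_R}|u_n(t)-u(t)|$. Letting $n\to\infty$ and then $R\to\infty$, we get
\[
S_{1-t}(\varphi u_n(t))(0)\to S_{1-t}(\varphi u(t))(0).
\]
By \eqref{unif}, $\T_{u_n}(\varphi)\to\T_u(\varphi)$.

\step{2}{Compactness} Suppose that $\T_{u_n}$ converges pointwise to a finite functional $\T$ that satisfies \eqref{tight}. Then $u_n(1,0)=\T_{u_n}(1)$ is bounded. By Theorem \ref{t.har} and (V4), a subsequence of $u_n$ converges locally uniformly.

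It remains to control the tails. Let $\varphi=e^{-|x|/k}$, and split $u_n=(u_n)_\varphi+w_n$, where $w_n\in\HH(0,\infty)$. The rescaled form of \eqref{loc1}, together with Theorem \ref{t.har}, gives
\[
(u_n)_\varphi(1)\le C_k\,u_n(1,0)\,\Phi,\qquad
\|w_n(1)\|_\Phi\le C\big(\T_{u_n}(1)-\T_{u_n}(\varphi)\big).
\]
Hence
\[
\limsup_{R\to\infty}\,\limsup_{n\to\infty}\int_{|x|>R}u_n(1)\,\Phi\,dx\le C\big(\T(1)-\T(e^{-|x|/k})\big).
\]
The right-hand side tends to zero as $k\to\infty$. By \eqref{Hc}, the tails are then uniformly small on compact time intervals. So the subsequence converges to some $u\in\W$, and $\T_u=\T$ by Step 1.

\step{3}{Conclusion} Let $\T=\lim\langle f_n,\cdot\rangle\in\X$. By Theorem \ref{t.trace}, the solutions $u_n(t)=S_tf_n$ have traces $\langle f_n,\cdot\rangle$. Step 2 therefore gives a solution with trace $\T$. Together with Theorems \ref{t.trace} and \ref{t.uniq}, this proves the first assertion.

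Finally, let $\T_{u_n}\to\T_u$ pointwise. By Step 2 and uniqueness, every subsequence of $u_n$ has a further subsequence that converges to $u$. Hence $u_n\to u$.
\end{proof}

\section{Fundamental solution and asymptotic behaviour}\label{s.asym}

\subsection{The fundamental solution}

For $\rho\ge0$, we say that $w$ \emph{starts from} $\{|x|\le\rho\}$ if $w(t,x)\to0$ as $t\to0$, locally uniformly in $\{|x|>\rho\}$.

\begin{lem}\label{l.prof}
If $w\in\HH(0,\infty)$ starts from $\{|x|\le\rho\}$, then $w(h)\asymp w(h,0)\Phi_h$ for all positive $h\ge\rho^{2s}$.
\end{lem}

\begin{proof}
The lower bound is \eqref{Hd}. For the upper bound we rescale to $h=1$, so that $\rho\le1$. We use Lemma \ref{l.up}(ii) for $|x|>2$, and \eqref{Hc}, \eqref{Hd} for $|x|\le2$. This gives
\[
w(t)\le Ct^{-C}w(1,0)\Phi+C\,J_1*\overline w(t)\qquad(t\le1).
\]
The last term is absorbed exactly as after \eqref{absorb}.
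\end{proof}

We now use a contraction argument of the type introduced by Birkhoff \cite{Bi}. Let $u,v\in\W$ be nonzero, and suppose that $v(t)\asymp v(t,0)\Phi_t$ for $t\ge t_0>0$. Put
\[
m(t)=\inf_x\frac{u(t,x)}{v(t,x)},\qquad M(t)=\sup_x\frac{u(t,x)}{v(t,x)},\qquad q(t)=\frac{u(t,0)}{v(t,0)}.
\]
By comparison, $m$ is nondecreasing and $M$ is nonincreasing. By \eqref{Hd}, $m(t_0)>0$.

For $t\ge t_0$, the function $w=u-m(t)v$ belongs to $\HH(t,\infty)$. So \eqref{Hd} gives
\[
w(2t)\ge c\,w(2t,0)\Phi_t\ge c\,\frac{w(2t,0)}{v(2t,0)}\,v(2t).
\]
In other words,
\begin{equation}\label{gain}
m(2t)-m(t)\ge c\,\big(q(2t)-m(t)\big).
\end{equation}
If $M(t_0)<\infty$, the same argument for $M(t)v-u$ gives $M(t)-M(2t)\ge c\,(M(t)-q(2t))$. We add the two inequalities and iterate. For a universal $\gamma>0$ we obtain
\begin{equation}\label{osc}
M(t)-m(t)\le C(t_0/t)^\gamma M(t_0)\qquad\text{for }t\ge t_0.
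\end{equation}

We call $\I$ \emph{scale invariant} if $\I[f(r\,\cdot)](x)=r^{2s}(\I f)(rx)$ for all $r>0$. This holds for $\M^\pm$, and whenever the kernels $K_{ij}$ are homogeneous.

\begin{thm}[Fundamental solution]\label{t.fund}
There is exactly one $\Gamma\in\W$ that starts from $\{0\}$ and has $\Gamma(1,0)=1$. It satisfies $\Gamma(t)\asymp\Gamma(t,0)\Phi_t$. If $\I$ is scale invariant, then
\[
\Gamma(t,x)=t^{-\alpha}F(x/t^{1/2s}),\qquad F\asymp\Phi,\qquad0<\alpha<1+\frac N{2s}.
\]
If $\lambda<\Lambda$, then $\alpha(\M^+)<N/2s<\alpha(\M^-)$.
\end{thm}

\begin{proof}
We construct $\Gamma$ first, and then find its form.

\step{1}{Uniqueness and existence} Let $u,v\in\W$ start from $\{|x|\le\rho\}$, where $0<\rho\le1$, and let $u(1,0)=v(1,0)=1$. Then $m(t)\le1\le M(t)$ for $t\le1$. For $t_0=\rho^{2s}$, Lemma \ref{l.prof} gives $M(t_0)\le Cm(t_0)\le C$. So \eqref{osc} yields
\begin{equation}\label{ratio}
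|u/v-1|\le C(\rho^{2s}/t)^\gamma\quad\text{in }[t,\infty)\times\RN,\qquad\rho^{2s}\le t\le1.
\end{equation}
Uniqueness follows by letting $\rho\to0$.

For existence, take solutions $u_n\in\W$ with continuous data supported in $B_{1/n}$ and with $u_n(1,0)=1$. By \eqref{ratio} they converge to some $\Gamma\in\W$. Lemma \ref{l.up}(ii) and \eqref{Hb}, applied to $u_n$, give in the limit
\[
\Gamma(t,x)\le C(t/h)^\theta\,\Gamma(h,x)\qquad\text{for }|x|>h^{1/2s},\ t\le h.
\]
So $\Gamma$ starts from $\{0\}$. The two-sided bound is Lemma \ref{l.prof}.

\step{2}{Self-similarity} If $\I$ is scale invariant, uniqueness gives
\[
\Gamma(kt,k^{1/2s}x)=\Gamma(k,0)\,\Gamma(t,x)\qquad\text{for all }k>0.
\]
The continuous function $\Gamma(k,0)$ is then multiplicative, so it equals $k^{-\alpha}$ for some $\alpha$. This is the stated form, with $F=\Gamma(1)$.

For $|x|=1$ and $t\le1$ we have $\Gamma(t,x)\asymp t^{1+N/2s-\alpha}$. This must tend to zero with $t$, so $\alpha<1+N/2s$. Next, $\max F-\Gamma$ belongs to $\HH(1,\infty)$ and is not zero, so it is positive. Hence $2^{-\alpha}\max F<\max F$, and $\alpha>0$.

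\step{3}{The Pucci operators} For $\kappa\in\{\lambda,\Lambda\}$, let $v_\kappa$ solve the linear equation with kernel $\kappa|y|^{-N-2s}$ for $t>1$, with $v_\kappa(1)=F$. Both $v_\lambda(2)$ and $v_\Lambda(2)$ have integral $\int F$. They are different, as their Fourier transforms show.

If $\I=\M^+$, both lie below $\Gamma(2)$. So $2^{N/2s-\alpha}\int F=\int\Gamma(2)>\int F$. If $\I=\M^-$, both lie above $\Gamma(2)$, and the inequality is reversed.
\end{proof}

Since $\int\Gamma(t)=t^{N/2s-\alpha}\int F$, the last statement gives the two examples announced in the Introduction.

\subsection{Behaviour for large times}

\begin{thm}[Asymptotics of all nonnegative solutions]\label{t.asym}
For every nonzero $u\in\W$ the limit
\[
A(u)=\lim_{t\to\infty}\frac{u(t,0)}{\Gamma(t,0)}\in(0,\infty]
\]
exists. Moreover, $u/\Gamma\to A(u)$ uniformly on $\{|x|\le Rt^{1/2s}\}$ for every $R$. If $u(t_0)/\Phi$ is bounded for some $t_0>0$, then $A(u)<\infty$ and
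\begin{equation}\label{rate}
\sup_{x\in\RN}\Big|\frac{u(t,x)}{\Gamma(t,x)}-A(u)\Big|=O(t^{-\gamma})\qquad\text{as }t\to\infty.
\end{equation}
\end{thm}

\begin{proof}
Take $v=\Gamma$ in the definition of $m$, and let $A=\lim_{t\to\infty}m(t)>0$. If $A=\infty$, then $u/\Gamma\to\infty$ uniformly in $\RN$.

Let $A<\infty$, and put $w=u-m(t)\Gamma\in\HH(t,\infty)$. By \eqref{gain}, $w(2t,0)\le C(A-m(t))\Gamma(2t,0)$. By \eqref{Hd}, $w(2t,x)\le Cw(2t,0)/\Phi_t(x)$. Therefore
\[
0\le\frac{u(2t,x)}{\Gamma(2t,x)}-m(t)\le C\,\frac{A-m(t)}{\Phi_t(x)^2},
\]
which proves the convergence. Under the last assumption $M(t_0)$ is finite, and \eqref{rate} follows from \eqref{osc}.
\end{proof}

By Lemma \ref{l.comp}, \eqref{rate} applies to all continuous data that are $O(\Phi)$. The number $A(u)$ takes the place of the mass. For monotone radial data we can say exactly when it is finite. The condition reduces to $f\in L^1$ when $\alpha=N/2s$.

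\begin{prop}\label{p.mass}
Let $\I$ be scale invariant, and let $u(t)=S_tf$, where $f\ge0$ is continuous, radially nonincreasing and not zero. Then
\[
A(u)<\infty\quad\Longleftrightarrow\quad\int_{\RN}f(x)\,|x|^{2s\alpha-N}\,dx<\infty.
\]
\end{prop}

\begin{proof}
If $\inf f>0$, both quantities are infinite, since $\alpha>0$. Otherwise let $a_k$ be the value of $f$ on $|x|=2^k$, and put
\[
b_k=a_k-a_{k+1},\qquad t_k=2^{2sk},\qquad u_k(t)=S_t(f-a_k)^+,\qquad A_k=A(u_k).
\]
We take $k$ so large that $u_k\not\equiv0$. By Lemma \ref{l.prof} and comparison, $u_k(t)\asymp A_k\Gamma(t)$ for $t\ge t_k$.

The function $w=u_{k+1}-u_k\in\HH(0,\infty)$ starts from $\{|x|\le2^{k+1}\}$. It satisfies $w\le b_k$, and it equals $b_k$ on $B_{2^k}$ at $t=0$. Lemma \ref{l.up}(ii), applied to $b_k-w$, gives $w(t,0)\ge b_k(1-Ct/t_k)$. By \eqref{Hc} and Lemma \ref{l.prof},
\[
w(t_{k+1})\asymp b_kt_k^\alpha\,\Gamma(t_{k+1})\asymp\frac{b_kt_k^\alpha}{A_k}\,u_k(t_{k+1}).
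\]
Comparing $u_{k+1}$ with multiples of $u_k$, we get $A_{k+1}-A_k\asymp b_kt_k^\alpha$.

So $(A_k)$ is bounded if and only if $\sum b_kt_k^\alpha<\infty$. Since $a_k=\sum_{j\ge k}b_j$ and $\alpha>0$, this is equivalent to $\sum a_kt_k^\alpha<\infty$, that is, to the integral condition. Finally, $u_k\le u\le u_k+a_k$. Hence
\[
A_k\le A(u),\qquad t_k^\alpha u(t_k,0)\le CA_k+a_kt_k^\alpha,
\]
and the equivalence follows.
\end{proof}

\subsection{The Fujita exponent}

\begin{thm}\label{t.fuj}
Let $\I$ be scale invariant and let $p>1$. The inequality $\partial_tu\ge\I u+u^p$ has a nonzero nonnegative solution in $(0,\infty)\times\RN$ if and only if $p>1+1/\alpha$.
\end{thm}

\begin{proof}
If $\alpha(p-1)>1$, take $u=a(t)\Gamma(1+t,x)$, where
\[
a'=\|F\|_\infty^{p-1}(1+t)^{-\alpha(p-1)}a^p.
\]
The function $a$ is global and bounded when $a(0)>0$ is small.

Now let $\alpha(p-1)\le1$, and suppose that $u$ exists. Fix a smooth function $0\le\zeta\le1$ that is positive exactly in $B_1$.

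\step{1}{Growth} Let $m(t)=\inf u(t)/\Gamma(t)$. By Lemma \ref{l.low}, $m(t_0)>0$ for some $t_0\ge1$. Fix $t\ge t_0$, and put $w=u-m(t)\Gamma$ and $b=m(t)^pt^{-\alpha p}$. After time $t$ we have $w\ge0$ and $\partial_tw\ge\M^-w+u^p$. Moreover $u^p\ge c_pb$ in $(t,2t)\times B_{t^{1/2s}}$.

The function $\M^-\zeta$ is bounded, and it is nonnegative outside $B_1$. So, with a smaller $c_p$, comparison gives
\[
w(t',x)\ge c_p\,b\,(t'-t)\,\zeta(x/t^{1/2s})\qquad\text{for }t\le t'\le2t.
\]
Lemma \ref{l.low} then yields $w(2t)\ge c_p\,b\,t\,\Phi_t$. Hence
\[
m(2t)\ge m(t)+c_p\,m(t)^p\,t^{1-\alpha(p-1)}\ge m(t)+c_p\,m(t)^p.
\]
Thus $m(2^kt_0)$ grows faster than any geometric sequence, and $\inf_{B_1}u(2^kt_0)\to\infty$.

\step{2}{Blow-up} The function $\M^-\zeta$ is continuous, and it is positive on $\partial B_1$. So $\M^-\zeta\ge c_0-C_0\zeta$ in $B_1$ for some $c_0,C_0>0$. Choose $r\in(1,2)$ with $(2-r)(p-1)>r-1$. For all large $a$ we claim that
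\begin{equation}\label{sub}
a^r\zeta<a\,\M^-\zeta+(a\zeta)^p\qquad\text{in }B_1.
\end{equation}
It is enough to check that $2a^r\zeta<c_0a+(a\zeta)^p$. This is clear where $2a^r\zeta\le c_0a$. Elsewhere $a\zeta>c_0a^{2-r}/2$, and then $(a\zeta)^{p-1}\ge2a^{r-1}$ for large $a$. This proves the claim.

By Step 1, at some time $u>a\zeta$ with $a$ this large. From that time on, let $a$ solve $a'=a^r$. Since $u>0$, a first contact between $u$ and $a(t)\zeta$ could only occur in $B_1$, and \eqref{sub} excludes it. But $a$ blows up in finite time, which is a contradiction.
\end{proof}

\section{Comments and open questions}

\noindent$\bullet$ \textbf{The base point.} By rescaling, the point $(1,0)$ in \eqref{pairing} may be replaced by any point with positive time. The solutions $u_\varphi$ do not depend on this choice.

\smallskip\noindent$\bullet$ \textbf{The class of data.} We have described $\X$ as a completion of the continuous data, in the same way as measures are weak limits of functions. It depends on the operator. We do not have a description of its elements by a list of inequalities.

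\smallskip\noindent$\bullet$ \textbf{Solutions of both signs.} Lemma \ref{l.comp} gives uniqueness for continuous data of any sign in the class $L^1(0,T;L^1_\Phi)$. The construction of traces uses positivity.

\smallskip\noindent$\bullet$ \textbf{The second order case.} Our constants are not uniform in the limit $s\to1$, and they cannot be, since \eqref{Hd} fails for the Gaussian. So the proofs do not apply to $\partial_tu=F(D^2u)$.

\section{Appendix}

\noindent\textbf{Proof of \eqref{w1}--\eqref{w3}.}
For $|y|\le(1+|x|)/2$ we have
\[
|\Phi(x+y)+\Phi(x-y)-2\Phi(x)|\le C|y|^2(1+|x|)^{-2}\Phi(x).
\]
In the complementary region, $K\le C\Phi(x)$ and $\int K\le C$. Since $\Phi$ is integrable, \eqref{w1} follows. Inequality \eqref{w2} is a consequence of $1+|x|^2\le2(1+|x-y|^2)(1+|y|^2)$ and scaling.

For \eqref{w3}, write $(J_h*J_t)(x)=\int J_h(x-y)J_t(y)\,dy$, and note that $\int J_t=C/t$. The region $|y|\le t^{1/2s}$ gives the lower bound. If $|x|\le h^{1/2s}$ or $|x-y|\ge|x|/2$, then $J_h(x-y)\le CJ_h(x)$. This part contributes at most $Ct^{-1}J_h(x)$. In the remaining case $|y|\ge|x|/2\ge h^{1/2s}/2$, so $J_t(y)\le CJ_h(x)$. This part contributes at most $Ch^{-1}J_h(x)$.\qed

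\medskip\noindent\textbf{Proof of (V1).}
After the usual perturbations of the test function, we may assume that $u-v-\psi$ has a strict maximum at the centre $(t_0,x_0)$ of a closed cylinder of radius $2\rho$. Over pairs of points of this cylinder, maximize
\[
u(t,x)-v(t',x')-\psi(t,x)-n|x-x'|^2-n|t-t'|^2.
\]
Both maximum points tend to $(t_0,x_0)$ as $n\to\infty$. At these points put
\[
D_n(y)=u(t,x+y)-u(t,x)-v(t',x'+y)+v(t',x').
\]
For large $n$, maximality gives $D_n(y)\le\psi(t,x+y)-\psi(t,x)$ when $|y|\le\rho$.

We subtract the viscosity inequalities for $u$ and $v$, written with balls of radius $\eps<\rho$. The quadratic terms contribute $O(n\eps^{2-2s})$. Letting $\eps\to0$, we find
\begin{multline*}
\partial_t\psi(t,x)\le\sup_K\Big\{\mathrm{P.V.}\!\int_{|y|<\rho}\big(\psi(t,x+y)-\psi(t,x)\big)K\,dy+\int_{|y|\ge\rho}D_nK\,dy\Big\}\\
+f(t,x)-g(t',x').
\end{multline*}
Since $u$ and $v$ are continuous with values in $L^1_\Phi$, the functions $D_n$ converge in $L^1_\Phi$ to $w(t_0,x_0+\cdot)-w(t_0,x_0)$. So we may let $n\to\infty$ uniformly in $K$. The result is the required inequality for $w$.\qed

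\noindent{\bf Keywords.} Nonlocal Isaacs equations, Widder theory, initial traces, Harnack inequalities, anomalous exponents, Fujita exponent.

\smallskip\noindent{\sc Mathematics Subject Classification.} 35K55, 35R11, 35A02, 35B40, 35D40.

\end{document}
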